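\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\cT}{\mathcal{T}}

\title{A pillar from spare parts: a short proof of Thomassen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{pillar} is formed by two disjoint cycles of equal length whose vertices are joined, in cyclic order, by disjoint paths of equal length. Thomassen conjectured in 1989 that minimum degree $10^{10^{10}}$ forces a pillar. Gil Fern\'andez and Liu proved that some constant suffices, building on two substantial embedding theorems for sublinear expanders. We give a short proof from first principles, which also yields the conjectured constant.
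\end{abstract}

\section{Introduction}

How much structure must a graph have once its edges outnumber its vertices by a large constant factor? No fixed graph with a cycle is forced, because the girth can be arbitrarily large. Flexible configurations, however, often are. Mader~\cite{Mad} found subdivisions of any given clique, and Bollob\'as~\cite{Bol} found cycles whose length has any given residue modulo an odd number. Much later, Liu and Montgomery~\cite{LM} showed how to prescribe path lengths exactly, and so obtained clique subdivisions in which all the paths are equally long. There is a limit to such results: by a construction of Pyber, R\"odl and Szemer\'edi~\cite{PRS}, no constant average degree forces a $3$-regular subgraph.

\subsection{Main result}

A \emph{pillar} is the union of two disjoint cycles $v_1\dots v_s$ and $w_1\dots w_s$ and disjoint paths $Q_1,\dots,Q_s$ of a common length, where $Q_i$ runs from $v_i$ to $w_i$. Its vertices of degree three fill two whole cycles, which places it between subdivisions and $3$-regular graphs. Thomassen~\cite{Tho} conjectured that minimum degree $10^{10^{10}}$ forces a pillar. Gil Fern\'andez and Liu~\cite{GL} proved this with an unspecified constant, and with average degree in place of minimum degree. We give a much shorter proof of their theorem, in the following explicit form.

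\begin{theorem}\label{thm:main}
Every graph with average degree at least $10^{10^{10}}$ contains a pillar.
\end{theorem}

The proof is self-contained. Its only tools are counting and breadth-first search.

\subsection{Discussions}

\subsubsection{Earlier work and our approach}

Like~\cite{GL}, we work in a sublinear expander in the sense of Koml\'os and Szemer\'edi~\cite{KS}; see~\cite{Mon} for a survey. We also use \emph{krakens}, that is, short cycles with a large private `leg' at every vertex. These were introduced by Gil Fern\'andez, Kim, Kim and Liu~\cite{GKKL}, following a related construction in~\cite{HKL}.

The proof in~\cite{GL} imports the existence of one kraken from~\cite{GKKL}. It then collects krakens from smaller expanders, enlarges one of them while keeping its legs far apart, and finally joins two krakens using the theorem of~\cite{LM} on paths of prescribed length. Recently, Dragani\'c~\cite{Dra} outlined a short route to pillars in $n$-vertex graphs of average degree $2^{C\log^*n}$. It uses subgraphs in which small sets expand by a constant factor, and he showed that constant average degree need not provide these.

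Three changes shorten the argument at constant degree.
\begin{itemize}
\item We build a kraken avoiding a given set directly, at full size. Each leg comes from one breadth-first search, started simultaneously around all the cycle vertices that still lack a leg. We let the search decide which vertex is served next.
\item Our legs need only be disjoint, not far apart. A leg is a shallow tree, so few of its vertices have many descendants. Protecting just these vertices lets us join the roots greedily, in any pairs.
\item Two krakens supply the cycles of the pillar, and the spare ones correct the lengths of its paths. No separate theorem on path lengths is needed.
\end{itemize}

Several ideas are borrowed. Changing a length by two with the two arcs of an even cycle is the \emph{adjuster} idea of~\cite{LM}. The principle behind Claim~\ref{cl:poor}, that many disjoint sets cannot all be blocked by one small set, comes from~\cite[Lemma~3.7]{LM}. Starting from a shortest cycle, treating high degrees separately, and exploiting the fact that shortest paths meet small balls in few vertices are all techniques of~\cite{GKKL,GL,LM}. Ai, Gutin and Hao~\cite{AGH} protect the top levels of complete binary trees in order to join their roots, and Lemma~\ref{lem:link} is an analogue for trees of arbitrary shape.

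\subsubsection{Future directions}

Our constant is surely far from the truth, and it would be interesting to find one of modest size. One may also ask how small the pillar can be. In an $n$-vertex graph our proof finds one with $O(\log^{11}n)$ vertices, while graphs of logarithmic girth show that $\Omega(\log^2n)$ vertices may be needed. Does large constant average degree always force a pillar with $O(\log^2n)$ vertices?

\medskip
\noindent\textbf{Organisation.} After some preparation in Section~\ref{sec:tools}, we state two lemmas in Section~\ref{sec:main} and deduce Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:grow} and~\ref{sec:link}.

\section{Tools and building blocks}\label{sec:tools}

\subsection{Notations}

Logarithms are natural, and `disjoint' means vertex-disjoint. We write $|H|$, $e(H)$ and $\delta(H)$ for the order, number of edges and minimum degree of a graph $H$. For a vertex set $X$ in a graph $G$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. The ball $B^r_H(X)$ consists of the vertices at distance at most $r$ from $X$ in $H$. The \emph{depth} of a rooted tree is the largest distance from its root to a vertex. Every vertex of a rooted tree counts as one of its own descendants.

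\subsection{Sublinear expanders}

\begin{defin}
A graph $G$ is an \emph{expander} if $|N(X)|\ge |X|/(16\log^2|X|)$ for every vertex set $X$ with $16\le|X|\le|G|/2$.
\end{defin}

The next lemma is essentially due to Koml\'os and Szemer\'edi~\cite{KS}. We include the usual extremal argument; a very similar version appears in~\cite{AGH}.

\begin{lemma}\label{lem:expander}
For $d>0$, every graph with average degree at least $8d$ contains a bipartite expander $G$ with $\delta(G)\ge d$.
\end{lemma}

\begin{proof}
A maximum cut gives a bipartite subgraph $G_0$ with $e(G_0)\ge 2d|G_0|$. For $x\ge1$, the function $\theta(x)=1-1/\log(8x)$ is increasing and takes values in $(1/2,1)$. Choose a nonempty $G\subseteq G_0$ maximising $\lambda=e(G)/(|G|\,\theta(|G|))$, and put $n=|G|$. Then $\lambda\ge2d$. Deleting a vertex leaves at most $\lambda(n-1)\theta(n)$ edges, so $\delta(G)\ge\lambda\theta(n)\ge d$.

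Let $X$ have size $x$, where $16\le x\le n/2$, and put $y=|N(X)|$. We may assume that $y\le x/2$. Every edge lies inside $X\cup N(X)$ or avoids $X$, so maximality gives
\[
n\theta(n)\le(x+y)\theta(3x/2)+(n-x)\theta(n).
\]
Hence $x\theta(n)\le x\theta(3x/2)+y$, and
\[
\frac yx\ge\theta(2x)-\theta(3x/2)=\frac{\log(4/3)}{\log(12x)\log(16x)}\ge\frac1{16\log^2x}.\qedhere
\]
\end{proof}

\subsection{The host graph}\label{sec:host}

For the rest of the paper, $d=e^{10^{10}}$ and $G$ is a $K_{4,4}$-free bipartite expander with $n$ vertices and $\delta(G)\ge d$. Put
\[
m=\lceil\log^5n\rceil,\qquad a=\lceil e^{10^7}\rceil,\qquad \varphi(x)=\frac{x}{\log^3x}.
\]
A reader indifferent to the constant may regard $a$ as large and $d$ as much larger. Since $\log n\ge10^{10}$, we have $\log m\le6\log\log n\le\sqrt{\log n}/500$. We will freely use the resulting bounds
\begin{equation}\label{eq:sizes}
m^{100}\le m^{\sqrt{\log n}}\le n^{1/500}\qquad\text{and}\qquad a\le n^{1/500}.
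\end{equation}

\begin{prop}\label{prop:four}
For any $W\subseteq V(G)$, at most $|W|^4$ vertices have four or more neighbours in $W$.
\end{prop}

\begin{proof}
Any four vertices have at most three common neighbours, and $3\binom{|W|}4\le|W|^4$.
\end{proof}

\subsection{Growing balls}

We measure the growth of balls with the following implication, valid for $x\ge3$:
\begin{equation}\label{eq:growth}
x'\ge x+\varphi(x)/2\quad\Longrightarrow\quad\log^4x'\ge\log^4x+1.
\end{equation}
Indeed, $\log(1+t)\ge t/2$ for $t\in[0,1]$, so $\log x'\ge\log x+1/(4\log^3x)$. Now take fourth powers.

\begin{lemma}\label{lem:ball}
Let $X,Y\subseteq V(G)$ be disjoint, with $|X|\ge m$ and $|X|\ge|Y|\log^3n$.
\begin{itemize}
\item[\rm(i)] If $|X|\le n/2$, then $|N(X)\setminus Y|\ge\varphi(|X|)$.
\item[\rm(ii)] For some $r\le\log^4n$, we have $|B^r_{G-Y}(X)|>n/2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we have $\log|X|\ge32$, so expansion gives $|N(X)|\ge2\varphi(|X|)$, while $|Y|\le\varphi(|X|)$. For (ii), apply (i) to successive balls around $X$ in $G-Y$. By~\eqref{eq:growth}, the quantity $\log^4|B^r_{G-Y}(X)|$ rises by at least one at each step until the ball has more than $n/2$ vertices. It never exceeds $\log^4n$.
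\end{proof}

\subsection{Krakens}

We use the following variant of the structure from~\cite{GKKL}.

\begin{defin}
A \emph{leg} is a rooted tree with exactly $m^{12}$ vertices and depth at most $m$. A \emph{kraken} is a cycle of length at most $\log n$ together with pairwise disjoint legs, one rooted at each vertex of the cycle.
\end{defin}

\begin{defin}
A vertex of a leg is \emph{heavy} if it has at least $m^6$ descendants. Given a family $\cT$ of disjoint legs in $G$, a \emph{link} is a path in $G$ of length at most $3m$ that joins the roots of two legs in $\cT$ and contains no heavy vertex of any other leg in $\cT$.
\end{defin}

Roots are heavy, so a link contains no roots apart from its ends.

\section{Main lemmas}\label{sec:main}

The first lemma supplies many disjoint krakens.

\begin{lemma}\label{lem:kraken}
If $W\subseteq V(G)$ and $|W|\le m^{16}$, then $G-W$ contains a kraken.
\end{lemma}

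The second lets us add links one at a time, choosing their ends as we go.

\begin{lemma}\label{lem:link}
Let $\cT$ be a family of at most $m^4$ disjoint legs in $G$, and let $\mathcal L$ be a family of disjoint links. If $u$ and $v$ are distinct roots, neither of which is an end of a link in $\mathcal L$, then there is a link from $u$ to $v$ disjoint from all the links in $\mathcal L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $8d\le10^{10^{10}}$, Lemma~\ref{lem:expander} gives a bipartite expander $G$ with $\delta(G)\ge d$. The graph $K_{4,4}$ contains the $3$-dimensional cube, which is a pillar. So we may assume that $G$ is as in Section~\ref{sec:host}.

A kraken has at most $m^{13}$ vertices, so repeated use of Lemma~\ref{lem:kraken} gives $m^3$ disjoint krakens. Let $\cT$ be the family of all their legs; then $|\cT|\le m^4$. Two of the krakens have cycles of the same length $s\le\log n$. Label these cycles $v_1\dots v_s$ and $w_1\dots w_s$ with $v_1$ and $w_1$ on the same side of the bipartition. Then every path from $v_i$ to $w_i$ has even length. Call the cycles of the other krakens \emph{spare}.

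Put $\ell=20m^2$. For $i=1,\dots,s$ in turn, we build a path $Q_i$ of length $\ell$ from $v_i$ to $w_i$. Every link below is obtained from Lemma~\ref{lem:link}, disjoint from all earlier links. Start with the one-vertex path $v_i$, and repeat the following step while the path has length at most $\ell-7m$.
\begin{quote}
Take an unused spare cycle, of length $2k$ say, and two vertices $p,q$ at distance $k-1$ along it. Extend the path by a link from its current end to $p$, and then by the arc of length $k-1$ from $p$ to $q$.
\end{quote}
As $k\ge2$, we have $p\ne q$, so the new end $q$ is a root available for the next link. Each step adds between $1$ and $4m$ edges. The number of steps is therefore at most $\ell$ and at least $(\ell-7m)/(4m)\ge4m$. Since $s\ell\le m^3-2$, we never run out of spare cycles.

When we stop, the path has length at most $\ell-3m$. Add a link from its end to $w_i$. The resulting length $\ell'$ is even and satisfies $\ell-7m<\ell'\le\ell$. On $(\ell-\ell')/2<4m$ of the spare cycles just used, switch to the other arc from $p$ to $q$, which is longer by two. This gives $Q_i$, of length exactly $\ell$.

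The links are disjoint and meet the cycles of the krakens only at their ends, and each spare cycle is used at most once. Hence $Q_1,\dots,Q_s$ are disjoint paths, and together with $v_1\dots v_s$ and $w_1\dots w_s$ they form a pillar.
\end{proof}

\section{Growing a kraken, one leg at a time}\label{sec:grow}

The plan is as follows. Small sets that expand badly in $G-W$ are rare, so we can choose a short cycle well away from them. Balls around this cycle then grow until they cover half of $G$, and we cut the legs out of these balls. Each finished leg leaves the vicinity of the cycle along a single shortest path, so it hardly obstructs the later ones.

\begin{proof}[Proof of Lemma~\ref{lem:kraken}]
Call a set $X\subseteq V(G)\setminus W$ \emph{poor} if
\[
a\le|X|\le m^{17}\qquad\text{and}\qquad|N(X)\setminus W|<\varphi(|X|).
\]

\begin{claim}\label{cl:poor}
Every family of disjoint poor sets has fewer than $\sqrt n$ members.
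\end{claim}

\begin{poc}
Suppose not. Discard the sets containing a vertex with four or more neighbours in $W$; by Proposition~\ref{prop:four}, there are at most $m^{64}$ of them. At least $(\sqrt n-m^{64})/m^{17}\ge n^{1/3}$ of the remaining sets have the same size $x$.

For some positive integer $p\le x^{199}$, we can choose $p$ of these sets whose union $U$ has at most $p$ neighbours in $W$. Indeed, if $x\ge\sqrt{\log n}$, then $m\le x^{11}$, and any $p=m^{16}$ of the sets will do. If $x<\sqrt{\log n}$, note that each of the sets $X$ has $|N(X)\cap W|\le3x$. By~\eqref{eq:sizes}, there are at most $(m^{16}+1)^{3x}\le m^{51\sqrt{\log n}}\le n^{1/9}$ possibilities for $N(X)\cap W$. So some $p=3x$ of the sets have the same neighbours in $W$.

In both cases $|U|=px\le\min\{x^{200},n/2\}$. As $G$ is an expander and the sets are poor,
\[
\frac{px}{16\cdot200^2\log^2x}\le|N(U)|\le p+p\varphi(x)\le\frac{2px}{\log^3x}.
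\]
Thus $\log x\le32\cdot200^2<10^7$, contradicting $x\ge a$.
\end{poc}

Let $Z$ be the union of a maximal family of disjoint poor sets. Then $|Z|\le m^{17}\sqrt n$, and every poor set meets $Z$.

Call a vertex \emph{low} if its degree in $G$ is at most $m^{18}$, and put $\rho=(17\log m)^4$. For $S\subseteq V(G)$, let $S^+$ be the set of vertices reachable from $S$ by a path of length at most $\rho$ consisting entirely of low vertices. Then
\begin{equation}\label{eq:plus}
\sum_{v\in S^+}\deg_G(v)\le m^{18(\rho+2)}|S|\le n^{1/10}|S|
\end{equation}
if $G$ has a low vertex. To check the second inequality, note that in this case $m^{18}\ge d$. So $\log m\ge10^8$, and $18(\rho+2)\log m\le\log^6m\le m^{1/5}/20\le(\log n)/10$. If $G$ has no low vertex, then $S^+$ is empty, and the sum is again at most $n^{1/10}|S|$.

\begin{claim}\label{cl:cycle}
The graph $G-W-Z^+$ contains a cycle $C$ of length $g\le\log n$ and disjoint trees $A_v$, $v\in V(C)$, where $A_v$ is rooted at $v$, has exactly $ag^3$ vertices, and has depth less than $g$.
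\end{claim}

\begin{poc}
By Proposition~\ref{prop:four}, $e(G-W)\ge(n-m^{16}-m^{64})(d-3)/2\ge dn/3$. By~\eqref{eq:plus}, at most $n$ edges meet $Z^+$. So $G-W-Z^+$ has at least $dn/4$ edges, and hence has a subgraph $H$ with $\delta(H)\ge d/4$. Let $C$ be a shortest cycle in $H$, and let $g$ be its length, which is even.

In a graph with minimum degree at least $\delta\ge2$ and no cycle of length at most $2h$, every ball of radius $h$ has at least $(\delta-1)^h$ vertices. Therefore $n\ge(d/4-1)^{g/2-1}\ge e^g$, and $g\le\log n$.

If $g=4$, choose the trees $A_v$ greedily as stars, using $d/4\ge256a$. If $g\ge6$, put $h=\lceil g/4\rceil-1$, so that $g/8\le h<g/4$. Consider the balls of radius $h$ around the vertices of $C$ in the graph obtained from $H$ by deleting the edges of $C$. They are disjoint: otherwise a path of length less than $g/2$ between two centres, together with the shorter arc of $C$ between them, would contain a cycle shorter than $C$. Each ball has at least $(d/4-3)^{g/8}\ge ag^3$ vertices. Take a breadth-first search tree of each ball, and delete leaves until it has the required size.
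\end{poc}

Let $A=\bigcup_{v\in V(C)}V(A_v)$, and define the \emph{vicinity} of $C$ to be
\[
R=A\cup A^+\cup N(A^+).
\]
By~\eqref{eq:sizes} and~\eqref{eq:plus}, $|R|\le3n^{1/10}ag^4\le n^{1/5}$.

We now construct legs $T_1,\dots,T_g$, without fixing in advance which vertex of $C$ receives which leg. At step $i$, let $G_i$ be obtained from $G-W$ by deleting the vertices of $T_1,\dots,T_{i-1}$. Let $S_i$ be the union of the sets $V(A_v)$ over those $v\in V(C)$ that have no leg yet. We will choose $T_i\subseteq G_i$, rooted at one of these vertices and disjoint from $S_{i+1}$, so that
\begin{equation}\label{eq:thin}
\bigl|V(T_i)\cap R\cap B^r_{G_i}(S_i)\bigr|\le g+r\qquad\text{for every integer }r\ge0.
\end{equation}
In particular, $S_i\subseteq V(G_i)$ at every step. Suppose that $i\le g$ and that $T_1,\dots,T_{i-1}$ have been chosen. Write $X_r=B^r_{G_i}(S_i)$ and $x_r=|X_r|$, and note that $x_r\ge ag^3$.

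\begin{claim}\label{cl:grow}
For some $r\le\log^4n$, we have $x_r>n/2$.
\end{claim}

\begin{poc}
By~\eqref{eq:growth}, it is enough to show that $x_{r+1}\ge x_r+\varphi(x_r)/2$ whenever $x_r\le n/2$. We use induction on $r$. The earlier instances and~\eqref{eq:growth} give $r\le\log^4x_r$. Put $Y=V(G)\setminus V(G_i)$, so that $|Y|\le2m^{16}$ and $X_{r+1}\setminus X_r=N(X_r)\setminus Y$.

If $x_r\ge m^{17}$, we are done by Lemma~\ref{lem:ball}(i). If $x_r<m^{17}$ and some vertex of $X_r$ is not low, then $x_{r+1}\ge m^{18}-|Y|\ge2x_r$. So assume that $x_r<m^{17}$ and that all vertices of $X_r$ are low.

Now $r\le\rho$, so every vertex of $X_r$ is joined to $A$ by a path of low vertices of length at most $\rho$. This has two consequences. First, $X_r$ avoids $Z$, because $A$ avoids $Z^+$. Hence $X_r$ is not poor, and
\[
|N(X_r)\setminus W|\ge\varphi(x_r).
\]
Second, $X_r\subseteq A^+$, and so $N(X_r)\subseteq R$.

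For $j<i$ we have $G_i\subseteq G_j$ and $S_i\subseteq S_j$. Thus every vertex of $T_j$ in $N(X_r)$ lies in $R\cap B^{r+1}_{G_j}(S_j)$. By~\eqref{eq:thin}, the number of vertices of $N(X_r)$ in earlier legs is at most
\[
g(g+r+1)\le x_r^{1/3}\bigl(x_r^{1/3}+\log^4x_r+1\bigr)\le\varphi(x_r)/2,
\]
where we used $x_r\ge ag^3$. Therefore $|N(X_r)\setminus Y|\ge\varphi(x_r)/2$, as required.
\end{poc}

Fix $r$ as in Claim~\ref{cl:grow}, and take a breadth-first search forest in $G_i$ with vertex set $X_r$ and root set $S_i$. For $y\in X_r\setminus R$, let $P_y$ be the forest path from $S_i$ to $y$. It starts in $R$; let $z(y)$ be its last vertex in $R$. Since $|X_r\setminus R|\ge n/2-n^{1/5}\ge m^{12}|R|$, some vertex $z$ equals $z(y)$ for at least $m^{12}$ vertices $y$.

The corresponding paths $P_y$ coincide up to $z$. In particular they start at the same vertex $u$, say in $A_v$, and they meet $S_i$ nowhere else. Together with the path from $v$ to $u$ in $A_v$, they form a tree rooted at $v$ with at least $m^{12}$ vertices and depth at most $g+\log^4n\le m$. Delete leaves other than $v$ to obtain a leg $T_i$. It meets $S_i$ only inside $A_v$, so it avoids $S_{i+1}$.

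Every vertex of $T_i$ in $R$ lies on the path from $v$ to $u$, which has at most $g$ vertices, or on the forest path from $u$ to $z$. The $k$th vertex after $u$ on the latter path is at distance exactly $k$ from $S_i$ in $G_i$. This proves~\eqref{eq:thin} and completes step $i$. After $g$ steps, $C$ and $T_1,\dots,T_g$ form a kraken in $G-W$.
\end{proof}

\section{Treading lightly on krakens}\label{sec:link}

A link may run through legs other than its own, but only at vertices with few descendants. Most of each unused leg therefore stays attached to its root.

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Let $T_u,T_v\in\cT$ be the legs rooted at $u$ and $v$. Let $U$ be the set of vertices on the links in $\mathcal L$. There are at most $m^4/2$ such links, so $|U|\le2m^5$. Let $Y$ consist of $U$ and the heavy vertices of all legs in $\cT$ other than $T_u$ and $T_v$.

Vertices at the same distance from the root of a leg have disjoint sets of descendants, so at most $m^{12}/m^6=m^6$ of them are heavy. Hence
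\[
|Y|\le2m^5+m^4\cdot m^6(m+1)\le2m^{11}.
\]

Every vertex of $T_u$ in $Y$ lies in $U$. None of these is heavy, since no link in $\mathcal L$ ends at $u$. Together they therefore have at most $|U|m^6\le m^{12}/2$ descendants in $T_u$. It follows that $u\notin Y$ and
\[
|B^m_{G-Y}(u)|\ge m^{12}/2\ge|Y|\log^3n.
\]
By Lemma~\ref{lem:ball}(ii), more than $n/2$ vertices are within distance $m+\log^4n$ of $u$ in $G-Y$. The same holds for $v$. So $G-Y$ contains a path from $u$ to $v$ of length at most $2m+2\log^4n\le3m$. By the choice of $Y$, this path is a link disjoint from those in $\mathcal L$.
\end{proof}

\end{document}
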